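\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H^1}

\begin{document}

\title{A short proof of Burguet's theorem on SRB measures for surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burguet proved that, for a $C^r$ surface diffeomorphism $f$ with $r>1$, Lebesgue almost every point whose upper Lyapunov exponent exceeds $R(f)/r$ lies in the basin of an ergodic SRB measure with the same exponent. Here $R(f)$ is the growth rate of $\|df^n\|_\infty$. We give a short proof of the full statement. We cut the iterates of a curve into equal parts, by a rule with two cases, and apply a law of large numbers along one typical orbit. The construction needs no semi-algebraic geometry, no control of distortion and no entropy estimate.
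\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a diffeomorphism of a compact manifold. One would like to know how the orbit of a point chosen at random for the volume is distributed. The basin $\mathcal B(\mu)$ of an invariant probability measure $\mu$ consists of the points $x$ such that $\frac1n\sum_{j<n}\delta_{f^jx}\to\mu$ in the weak-$*$ topology. Sinai, Ruelle and Bowen \cite{Sin,Ru76,Bow} showed that for uniformly hyperbolic attractors almost every orbit is described by what is now called an SRB measure. This is an invariant probability measure which has a positive Lyapunov exponent almost everywhere and whose conditional measures along unstable manifolds are absolutely continuous. Viana \cite{Via} conjectured that non-zero exponents at Lebesgue almost every point suffice for such a measure to exist. After results under recurrence and regularity assumptions \cite{CLP,BO}, the case of $C^\infty$ surface diffeomorphisms was settled by Burguet \cite{Bur}. The purpose of this paper is to give a simpler proof of his theorem.

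\medskip
Let $M$ be a closed Riemannian surface with area measure $\Leb$, and let $f$ be a diffeomorphism of $M$. For $x\in M$ and for an invariant probability measure $\mu$ we put
\[
\chi(x)=\limsup_n\frac1n\log\|d_xf^n\|,\qquad \chi(\mu)=\int\chi\,d\mu,\qquad
R(f)=\lim_n\frac1n\log^+\|df^n\|_\infty .
\]
The symbols $\stackrel{o}{\subset}$ and $\stackrel{o}{=}$ denote inclusion and equality up to a set of zero area.

\begin{theorem}[Burguet]\label{smooth}
If $f$ is $C^\infty$, then Lebesgue almost every $x$ with $\chi(x)>0$ belongs to the basin of an ergodic SRB measure $\mu$ with $\chi(\mu)=\chi(x)$. In particular $f$ has an SRB measure as soon as $\Leb(\chi>0)>0$.
\end{theorem}

This follows by letting $r$ go to infinity in the next statement, where $r$ need not be an integer.

\begin{main}[Burguet]
Let $f$ be a $C^r$ diffeomorphism of $M$, with $1<r<\infty$. There is an at most countable family $(\mu_i)_{i\in I}$ of ergodic SRB measures, whose set of exponents $\Lambda=\{\chi(\mu_i),\ i\in I\}$ is contained in $]R(f)/r,+\infty[$, such that
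\begin{itemize}
\item $\{\chi>R(f)/r\}\stackrel{o}{=}\{\chi\in\Lambda\}$,
\item $\{\chi=\lambda\}\stackrel{o}{\subset}\bigcup_{i,\ \chi(\mu_i)=\lambda}\mathcal B(\mu_i)$ for every $\lambda\in\Lambda$.
\end{itemize}
\end{main}

We know of three earlier approaches. In \cite{Bur} a semi-algebraic reparametrization lemma controls the distortion along the iterates of a curve, and a counting argument yields a positive density of times with bounded geometry. The measure is an average over F\o lner sets of times. A Gibbs estimate bounds its entropy from below, and the Ledrappier--Young theorem \cite{LY} shows that it is SRB. Buzzi, Crovisier and Sarig \cite{BCS} obtained the existence statement of Theorem \ref{smooth} from Yomdin theory on the projective bundle and their analysis of entropy and exponents. Ben Ovadia and Burguet \cite{BOB} work in any dimension and prove absolute continuity directly, by means of ``measured disks'' and a refinement of Yomdin theory. They recover the $C^\infty$ theorem on surfaces, and in finite smoothness they need the larger threshold $\frac3{r-1}\max(R(f),R(f^{-1}))$.

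\medskip
Let us describe our argument. It rests on three observations.
\begin{itemize}
\item \emph{Distortion need not be controlled.} We cut curves only by affine changes of parameter, so each piece $\gamma:[0,1]\to M$ carries exactly the image under $\gamma$ of the Lebesgue measure of $[0,1]$. This property survives $C^1$ limits. The pieces may have critical points, but as soon as $\gamma$ is not constant, a non-zero part of its measure is absolutely continuous with respect to length.
\item \emph{Long pieces occur with positive frequency for a deterministic reason.} Let $g=f^p$ with $p$ large. To keep the pieces small in the $C^r$ sense, it is enough to cut the image of a very short piece into about $\|dg\|_\infty^{1/r}$ equal parts, and the image of any other piece into a bounded number of equal parts. Hence \emph{every} point at which the curve is expanded at a rate larger than $R(f)/r$ lies on a piece of definite length for a set of times of positive upper density.
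\item \emph{One orbit is enough.} Since $\chi$ is an upper limit, the good time scales depend on the point, and averaging over the curve may lose all the mass carried by long pieces. So we fix one typical point. By a law of large numbers, its empirical measures behave like the averages of the measures carried by its successive pieces.
\end{itemize}
In the limit we obtain an invariant measure which is an average of measures on curves contracted in the past, and a positive proportion of these curves are not constant. An SRB measure is then extracted by a Lebesgue decomposition.

Several ingredients are borrowed. The gain from rescaling the $r$-th derivative is the starting point of Yomdin's work \cite{Yom}. Pushing forward length along a curve and keeping an absolutely continuous part of the limit is the method of \cite{PS,ABV}, also followed in \cite{BOB}. Laws of large numbers of the kind used here are known for $u$-Gibbs states \cite{Dol}, \cite[Chapter 11]{BDV} and in fractal geometry \cite{HS}. From \cite{Bur} we take the reduction to a curve, the idea of geometric times in a tree of affine reparametrizations, and the final argument with density points and stable holonomy. No result of \cite{Bur,BCS,BOB} is used. Apart from basic measure theory we rely only on classical Pesin theory, stated in Theorems \ref{pesin}, \ref{srb} and \ref{ac}, which is also needed in \cite{Bur}.

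\medskip
Section \ref{geo} describes the subdivision and its geometric times. Section \ref{emp} contains the law of large numbers and the passage to the limit. The SRB measure is built in Section \ref{exi}, and the basins are treated in Section \ref{end}.

\section{Geometric times}\label{geo}

The Main Theorem does not depend on the Riemannian metric, so we assume that $M$ is a smooth submanifold of some $\R^d$, with the induced metric. Derivatives of curves are taken in $\R^d$. We denote by $m$ the Lebesgue measure on $[0,1]$. We denote by $\cH$ the one-dimensional Hausdorff measure, which is the arc length on any injectively immersed $C^1$ curve. For $v\in T_xM\setminus\{0\}$ we let $\chi(x,v)=\limsup_n\frac1n\log\|d_xf^n(v)\|$.

Write $r=k+\alpha$, where $k\geq1$ is an integer and $0<\alpha\leq1$. The $k$-th derivative of $f$ is then $\alpha$-H\"older. Fix $b>R(f)/r$. We choose integers $p\geq1$ and $N\geq2$ such that $g=f^p$ satisfies
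\begin{equation}\label{choice}
\|dg\|_\infty+1\leq N^r\qquad\text{and}\qquad N<e^{pb}.
\end{equation}
It is enough to take $R(f)/r<b'<b$, then $p$ large and $N=\lceil e^{pb'}\rceil$. We also put $L=N^{k+1}$, so that $L\geq N^r$.

\subsection{Small curves}
For a $C^k$ curve $\gamma:[0,1]\to M$, let $[\gamma]_r$ be the $\alpha$-H\"older constant of $\gamma^{(k)}$. If $\theta:[0,1]\to[0,1]$ is affine with slope $a>0$, then
\begin{equation}\label{scale}
\|(\gamma\circ\theta)'\|_\infty\leq a\|\gamma'\|_\infty\qquad\text{and}\qquad[\gamma\circ\theta]_r\leq a^r[\gamma]_r .
\end{equation}
For $0<\epsilon\leq1$ we consider the set of curves
\[
\cC=\{\gamma:[0,1]\to M\text{ of class }C^k,\ \ \|\gamma'\|_\infty\leq\epsilon\ \text{ and }\ [\gamma]_r\leq\epsilon\}.
\]
They are not required to be immersions, and may even be constant. We endow $\cC$ with the $C^1$ topology.

\begin{lem}\label{compo}
The space $\cC$ is compact, and it is bounded in the $C^{1+\alpha}$ norm. If $\epsilon$ is small enough, then $[g\circ\gamma]_r\leq N^r\epsilon$ for all $\gamma\in\cC$.
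\end{lem}

\begin{proof}
The implied constants below do not depend on $\epsilon$ or on $\gamma\in\cC$. Let $Q$ be the Taylor polynomial of degree $k-1$ of $\gamma'$ at $0$. As $[\gamma]_r\leq\epsilon$, the derivatives of $\gamma'-Q$ of orders $0,\dots,k-1$ are bounded by $\epsilon$. In particular $\|Q\|_\infty\leq2\epsilon$, so the coefficients of $Q$ are $O(\epsilon)$. Hence each of $\gamma',\dots,\gamma^{(k)}$ has supremum norm and $\alpha$-H\"older constant $O(\epsilon)$. With the Arzel\`a--Ascoli theorem this gives the first assertion.

Extend $g$ to a neighborhood of $M$ by $G=g\circ\pi$, where $\pi$ is the nearest point projection onto $M$. For $x\in M$ the map $d_x\pi$ is the orthogonal projection onto $T_xM$, so $\|d_xG\|=\|d_xg\|$. For $1\leq j\leq k$, the map $s\mapsto d^j_{\gamma(s)}G$ has supremum norm $O(1)$ and $\alpha$-H\"older constant $O(\epsilon^\alpha)$. By the chain rule, $(g\circ\gamma)^{(k)}$ is the sum of $d_\gamma G(\gamma^{(k)})$ and of a fixed number of terms
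\[
d^j_\gamma G(\gamma^{(i_1)},\dots,\gamma^{(i_j)})\qquad\text{with }2\leq j\leq k\text{ and }1\leq i_1,\dots,i_j<k.
\]
The first term has $\alpha$-H\"older constant at most $\|dg\|_\infty\epsilon+O(\epsilon^{1+\alpha})$, and the others $O(\epsilon^2)$. For small $\epsilon$ the total is at most $(\|dg\|_\infty+1)\epsilon\leq N^r\epsilon$.
\end{proof}

We fix such an $\epsilon$ from now on.

\subsection{Subdivision}
A curve $\gamma\in\cC$ is called \textbf{long} if $\|\gamma'\|_\infty\geq\epsilon/L$, and \textbf{short} otherwise.

Let $\sigma\in\cC$. We define a nested sequence $(\cJ_n)_{n\geq0}$ of finite partitions of $[0,1[$ into half-open intervals, starting from $\cJ_0=\{[0,1[\}$. For $J\in\cJ_n$, let $\theta_J$ be the increasing affine map from $[0,1]$ onto $\overline J$, and let
\[
\gamma_J=g^n\circ\sigma\circ\theta_J .
\]
The partition $\cJ_{n+1}$ is obtained by the following rule:
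\begin{center}
\emph{cut $J$ into $N$ equal parts if $\gamma_J$ is short, and into $L$ equal parts if $\gamma_J$ is long.}
\end{center}
The next lemma shows that the rule can be applied indefinitely.

\begin{lem}\label{sub}
For all $n\geq0$ and $J\in\cJ_n$ we have $\gamma_J\in\cC$, $m(J)\leq2^{-n}$ and
\begin{equation}\label{back}
\|(g^{-q}\circ\gamma_J)'\|_\infty\leq2^{-q}\qquad\text{for }0\leq q\leq n.
\end{equation}
\end{lem}

\begin{proof}
Assume that $\gamma_J\in\cC$ and let $J'\in\cJ_{n+1}$ be contained in $J$. Then $\gamma_{J'}=g\circ\gamma_J\circ\theta$, where $\theta$ is affine with slope $a\in\{1/N,1/L\}$. By (\ref{scale}) and Lemma \ref{compo},
\[
[\gamma_{J'}]_r\leq(aN)^r\epsilon\leq\epsilon\qquad\text{and}\qquad\|\gamma_{J'}'\|_\infty\leq aL\|\gamma_J'\|_\infty .
\]
The last quantity is at most $\epsilon$, because $\|\gamma_J'\|_\infty<\epsilon/L$ in the short case and $aL=1$ in the long case. So $\gamma_{J'}\in\cC$, and the first claim follows by induction.

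Each step divides lengths by at least $2$. Thus $m(J)\leq 2^{-n}$, and if $\tilde J\in\cJ_{n-q}$ contains $J$, then $g^{-q}\circ\gamma_J$ is the composition of $\gamma_{\tilde J}$ with an affine map of slope at most $2^{-q}$. This gives (\ref{back}).
\end{proof}

\subsection{Density of geometric times}
For $t\in[0,1[$, let $J_n(t)$ be the element of $\cJ_n$ containing $t$, and let $\gamma_n^t=\gamma_{J_n(t)}$. We say that $n$ is a \textbf{geometric time} of $t$ when $\gamma^t_n$ is long. Let $e_n(t)$ be the number of geometric times of $t$ in $\{0,\dots,n-1\}$.

\begin{lem}\label{dens}
If $\sigma'(t)\neq0$ and $\chi(\sigma(t),\sigma'(t))>b$, then
\[
\limsup_n\frac{e_n(t)}n\geq\beta:=\frac{pb-\log N}{\log L}>0 .
\]
\end{lem}

\begin{proof}
Since $\gamma_n^t\in\cC$, we have $\|(g^n\circ\sigma)'(t)\|\,m(J_n(t))\leq\epsilon\leq1$. Therefore
\[
\|(g^n\circ\sigma)'(t)\|\leq\frac1{m(J_n(t))}=N^{n-e_n(t)}L^{e_n(t)}\leq N^nL^{e_n(t)} .
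\]
The upper limit defining $\chi(x,v)$ can be taken along multiples of $p$, so the left side exceeds $e^{npb}$ for infinitely many $n$. Finally $\beta>0$ by (\ref{choice}).
\end{proof}

\section{Empirical measures of a typical point}\label{emp}

We keep the curve $\sigma\in\cC$ and the notation of the previous section.

\subsection{A law of large numbers}

\begin{lem}\label{lln}
For $m$-almost every $t$ we have, in the weak-$*$ topology,
\begin{equation}\label{equi}
\frac1n\sum_{j<n}\delta_{g^j\sigma(t)}-\frac1n\sum_{j<n}(\gamma_j^t)_*m\xrightarrow[n\to\infty]{}0 .
\end{equation}
\end{lem}

\begin{proof}
It is enough to test (\ref{equi}) on a countable dense family of Lipschitz functions on $M$. Let $\varphi$ be one of them and put
\[
X_j(t)=\varphi(g^j\sigma(t))-\int\varphi\circ\gamma_j^t\,dm .
\]
Because $\theta_{J_j(t)}$ is affine, the integral is the mean of $\varphi\circ g^j\circ\sigma$ over $J_j(t)$. So $X_j$ has zero mean on every $J\in\cJ_j$. Let $i<j$ and $J\in\cJ_j$. The curve $\gamma_i^t$ does not depend on $t\in J$, and $g^i\sigma(J)$ has diameter at most $2^{i-j}$ by (\ref{back}). Thus $X_i$ varies by at most $2^{i-j}\Lip(\varphi)$ on $J$. Summing over $J\in\cJ_j$ we get
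\[
\Big|\int X_iX_j\,dm\Big|\leq2^{i-j}\Lip(\varphi)\cdot2\|\varphi\|_\infty .
\]
Hence $S_n=\frac1n\sum_{j<n}X_j$ satisfies $\int S_n^2\,dm=O(1/n)$. It follows that $\sum_l\int S_{l^2}^2\,dm<\infty$, so $S_{l^2}\to0$ almost everywhere. As the $X_j$ are uniformly bounded, $S_n-S_{l^2}=O(1/l)$ for $l^2\leq n<(l+1)^2$. Therefore $S_n\to0$ almost everywhere.
\end{proof}

\subsection{Limit curves}

\begin{prop}\label{limit}
Assume that $t$ satisfies (\ref{equi}) and the hypothesis of Lemma \ref{dens}. Then there is a Borel probability measure $P$ on $\cC$ such that:
\begin{enumerate}
\item the measure $\mu_P=\int\gamma_*m\,dP(\gamma)$ is $g$-invariant,
\item the set of long curves has $P$-measure at least $\beta$,
\item every $\gamma\in\supp P$ is the limit of a subsequence of $(\gamma_n^t)_n$ and satisfies
\begin{equation}\label{unst}
\|(g^{-q}\circ\gamma)'\|_\infty\leq2^{-q}\qquad\text{for all }q\geq0 .
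\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{dens} and the compactness of $\cC$, there is a sequence of integers $n\to\infty$ along which $e_n(t)/n$ has a limit at least $\beta$ and $\frac1n\sum_{j<n}\delta_{\gamma_j^t}$ converges to some $P$. The map $\gamma\mapsto\gamma_*m$ is continuous. So by (\ref{equi}) the measure $\mu_P$ is a limit of empirical measures of $\sigma(t)$ under $g$, which gives (1). The long curves form a closed set, which gives (2). Any neighborhood of a curve $\gamma\in\supp P$ has positive $P$-measure, so it contains $\gamma_n^t$ for infinitely many $n$. Then (\ref{unst}) follows from (\ref{back}) by passing to the $C^1$ limit.
\end{proof}

\section{Existence of SRB measures}\label{exi}

\subsection{Lyapunov exponents and SRB measures}
We recall the classical facts that we need. They hold for every $C^{1+\alpha}$ diffeomorphism of a closed surface. For $x\in M$ let
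\[
W^s(x)=\Big\{y\in M,\ \limsup_{n\to+\infty}\frac1n\log d(f^nx,f^ny)<0\Big\},
\]
and let $W^u(x)$ be the same set for $f^{-1}$. The sets $W^u(x)$ form a partition of $M$ which is preserved by $f$.

\begin{theorem}[Oseledets, Pesin, Ruelle \cite{Os,Pes,Ru79}]\label{pesin}
There are an invariant Borel set $\cR$, of full measure for every invariant probability measure, and invariant Borel functions $\chi=\chi_1\geq\chi_2$ on $\cR$, with the following properties.
\begin{enumerate}
\item For $x\in\cR$ there is a basis $(u_1,u_2)$ of $T_xM$ such that, as $n\to\pm\infty$,
\[
\frac1n\log\|d_xf^n(u_i)\|\to\chi_i(x)\qquad\text{and}\qquad\frac1n\log|\det d_xf^n|\to\chi_1(x)+\chi_2(x).
\]
\item If $x\in\cR$ and $\chi_1(x)>0\geq\chi_2(x)$, then $W^u(x)$ is an injectively immersed $C^1$ line.
\item For every invariant probability measure, almost every point with $\chi_2>0$ is a periodic source.
\end{enumerate}
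\end{theorem}

Let $\cR^*=\{x\in\cR,\ \chi_1(x)>0>\chi_2(x)\}$, and for $x\in\cR^*$ let $E_u(x)=\R u_1$. By (1), a non-zero vector at $x\in\cR$ can be exponentially contracted in the past only if $\chi_1(x)>0$. If moreover $x\in\cR^*$, such a vector spans $E_u(x)$.

Let $\nu$ be an invariant probability measure with $\chi_1>0$ almost everywhere. A measurable partition $\xi$ is \textbf{subordinate} to $W^u$ if, for $\nu$-almost every $x$, the atom $\xi(x)$ is contained in $W^u(x)$ and contains a neighborhood of $x$ in this leaf. The measure $\nu$ is \textbf{SRB} if, for every such $\xi$, almost every conditional measure $\nu_x$ is absolutely continuous with respect to the Riemannian volume of $W^u(x)$.

\begin{theorem}[\cite{LS,Ru78,Led,PuS}]\label{srb}
Every SRB measure of $f$ gives full measure to $\cR^*$, and is a finite or countable convex combination of ergodic SRB measures. The basin of an ergodic SRB measure has positive area.
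\end{theorem}

The first assertion comes from the entropy formula of Ledrappier and Strelcyn \cite{LS}: the restriction of an SRB measure to an invariant set of positive measure has positive entropy, so Ruelle's inequality \cite{Ru78} for $f^{-1}$ excludes $\chi_2\geq0$. The other two assertions hold for SRB measures without zero exponents in any dimension \cite{Led,PuS}. Since basins are disjoint, $f$ has at most countably many ergodic SRB measures.

We also use an elementary density theorem \cite[Theorem 6.9]{Mat}. For a finite Borel measure $\eta$ on $\R^d$, let $\Theta(\eta,z)=\limsup_{q\to\infty}q\,\eta(B(z,1/q))$, where $q$ runs over the integers. Then
\begin{equation}\label{mattila}
\cH\big(\Theta(\eta,\cdot)=\infty\big)=0\qquad\text{and}\qquad\eta|_{\{\Theta(\eta,\cdot)<\infty\}}\ll\cH .
\end{equation}

\subsection{Construction of the measure}
For $\gamma\in\cC$, let $m_\gamma$ be the image under $\gamma$ of the restriction of $m$ to $\{\gamma'\neq0\}$. On this set $\gamma$ is locally bi-Lipschitz, so $m_\gamma\ll\cH$. Given $P$ as in Proposition \ref{limit}, we put
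\[
\zeta=\int m_\gamma\,dP(\gamma).
\]
This measure has no atoms. It is not zero, because $m_\gamma\neq0$ when $\gamma$ is long.

\begin{prop}\label{exist}
There is an SRB measure $\nu$ of $f$ such that $\zeta\ll\nu$.
\end{prop}

\begin{proof}
The probability measure $\mu=\frac1p\sum_{i<p}f^i_*\mu_P$ is $f$-invariant, and $\zeta\leq\mu_P\leq p\mu$. Let $\nu$ be the normalized restriction of $\mu$ to the invariant set $\bigcup_{n\in\mathbb Z}f^n\{d\zeta/d\mu>0\}$. Then $\nu$ is invariant, and for every Borel set $Z$,
\begin{equation}\label{null}
\nu(Z)=0\quad\Longleftrightarrow\quad\zeta(f^nZ)=0\ \text{ for all }n\in\mathbb Z .
\end{equation}
In particular $\zeta\ll\nu$. We check that $\nu$ is SRB.

\smallskip
\emph{First step: $\chi_1>0\geq\chi_2$ holds $\nu$-almost everywhere.} As $\zeta\ll\mu$, $\zeta$-almost every point lies in $\cR$. Moreover $\zeta$-almost every point is of the form $\gamma(s)$ with $\gamma\in\supp P$ and $\gamma'(s)\neq0$. The vector $\gamma'(s)$ is exponentially contracted in the past by (\ref{unst}), so $\chi_1>0$ at such a point. There are at most countably many periodic sources and $\zeta$ has no atoms, so $\chi_2\leq0$ holds $\zeta$-almost everywhere by Theorem \ref{pesin}(3). The set $\{\chi_1>0\geq\chi_2\}$ is invariant, and we conclude by (\ref{null}).

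\smallskip
\emph{Second step: if a Borel set $Z$ satisfies $\cH(Z\cap W^u(x))=0$ for all $x\in M$, then $\nu(Z)=0$.} By (\ref{unst}), the image of a curve $\gamma\in\supp P$ lies in $W^u(\gamma(0))$. Since $m_\gamma\ll\cH$, we get $m_\gamma(Z)=0$, and so $\zeta(Z)=0$. The sets $f^nZ$ satisfy the same hypothesis as $Z$, and we conclude again by (\ref{null}).

\smallskip
\emph{Last step: the conditional measures.} Let $\xi$ be a measurable partition subordinate to $W^u$, with conditional measures $\nu_y$. Choose a Borel set $Y\subset\{\chi_1>0\geq\chi_2\}$ of full $\nu$-measure on which $y\mapsto\nu_y$ is Borel and depends only on $\xi(y)$, and such that for $y\in Y$ the atom $\xi(y)$ carries $\nu_y$, lies in $W^u(y)$ and contains an arc of this line. Consider the Borel set
\[
Z=\{y\in Y,\ \Theta(\nu_y,y)=\infty\}.
\]
By the first half of (\ref{mattila}) applied to $\nu_y$, we have $\cH(Z\cap\xi(y))=0$ for all $y\in Y$. A line contains at most countably many disjoint arcs, so each set $W^u(x)$ contains at most countably many atoms $\xi(y)$ with $y\in Y$. Hence $\cH(Z\cap W^u(x))=0$ for all $x$, and $\nu(Z)=0$ by the second step. Thus for almost every $y$ the measure $\nu_y$ is carried by $\xi(y)\cap Y\setminus Z$, where $\Theta(\nu_y,\cdot)$ is finite. By the second half of (\ref{mattila}), $\nu_y$ is absolutely continuous with respect to arc length on $W^u(y)$.
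\end{proof}

\section{End of the proof of the Main Theorem}\label{end}

Let $\cG$ be the set of points $x$ for which there is an ergodic SRB measure $\mu$ with $x\in\mathcal B(\mu)$ and $\chi(x)=\chi(\mu)$. It is invariant, and it is Borel because there are at most countably many such measures. By the ergodic theorem and Theorem \ref{srb}, the set $\cG\cap\cR^*$ has full measure for every SRB measure. Our aim is to show that $\{\chi>R(f)/r\}\stackrel{o}{\subset}\cG$.

\subsection{The exponent along stable manifolds}
The following lemma is well known (see \cite{Ru79}, or \cite[Section 6]{Bur}). We include a proof.

\begin{lem}\label{stable}
If $x\in\cR^*$ and $y\in W^s(x)$, then $\chi(y)=\chi(x)$. Consequently $W^s(x)\subset\cG$ for all $x\in\cG\cap\cR^*$.
\end{lem}

\begin{proof}
Fix a finite atlas whose charts extend smoothly to the closures of their domains. Replacing $x$ and $y$ by forward iterates, we may choose for each $n\geq0$ a chart containing both $f^nx$ and $f^ny$, and the next identities are written in these charts. Let $A_n$ and $B_n$ be the matrices of $d_{f^nx}f$ and $d_{f^ny}f$. As $df$ is H\"older, $\|A_n-B_n\|$ goes to zero exponentially fast.

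Write $\chi_i=\chi_i(x)$, and let $C_n$ be the matrix with columns $e^{-n\chi_i}d_xf^n(u_i)$, $i=1,2$. By Theorem \ref{pesin}(1), the norms of these columns and $|\det C_n|$ are $e^{o(n)}$. Hence $\|C_n^{\pm1}\|=e^{o(n)}$. We have $C_{n+1}^{-1}A_nC_n=\Delta:=\mathrm{diag}(e^{\chi_1},e^{\chi_2})$, and therefore
\[
\Delta_n:=C_{n+1}^{-1}B_nC_n\xrightarrow[n\to\infty]{}\Delta .
\]
Use the maximum norm on $\R^2$. Then $\|\Delta_n\|\to e^{\chi_1}$. For large $n$, the matrix $\Delta_n$ preserves the cone $\{|w_2|\leq|w_1|\}$ and multiplies the norms of its vectors by $e^{\chi_1}+o(1)$. All the $\Delta_n$ being invertible, we get $\frac1n\log\|\Delta_{n-1}\cdots\Delta_0\|\to\chi_1$. Since $B_{n-1}\cdots B_0=C_n\Delta_{n-1}\cdots\Delta_0C_0^{-1}$, this proves $\chi(y)=\chi_1$.

The last assertion follows because asymptotic orbits belong to the same basins.
\end{proof}

\subsection{Covering by basins}
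We use the absolute continuity of the stable lamination in the following form. It expresses that, on a Pesin block, the holonomy along local stable manifolds between uniformly transverse curves is absolutely continuous, with Jacobian bounded away from zero.

\begin{theorem}[Pesin \cite{Pes}, {\cite[Section 8.6]{BP}}]\label{ac}
Let $\nu$ be an invariant probability measure with $\nu(\cR^*)=1$. Up to a $\nu$-null set, $\cR^*$ is a countable union of Borel sets, called Pesin blocks, with the following property. Let $K$ be a compact subset of a block. Let $D$ be a compact embedded $C^{1+\alpha}$ arc, and let $x\in K$ be an interior point of $D$ with $T_xD=E_u(x)$. Then there are $\rho,c>0$ such that $Z=K\cap D\cap\overline B(x,\rho)$ satisfies
\[
\liminf_j\ \cH\Big(D_j\cap\bigcup_{z\in Z}W^s_{loc}(z)\Big)\geq c\,\cH(Z)
\]
for every sequence of arcs $D_j$ which is bounded in the $C^{1+\alpha}$ norm and converges to $D$ in the $C^1$ topology. Here $W^s_{loc}(z)\subset W^s(z)$ is the local stable manifold of $z$.
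\end{theorem}

\begin{prop}\label{cover}
Lebesgue almost every point with $\chi>R(f)/r$ belongs to $\cG$.
\end{prop}

\begin{proof}
Otherwise there is $b>R(f)/r$ such that $B=\{\chi>b\}\setminus\cG$ has positive area. We take $g$ and $\cC$ as in Section \ref{geo} for this value of $b$.

\smallskip
\emph{Choice of a curve and of a point.} Take a chart in which $B$ has positive area, with coordinate vector fields $\partial_1,\partial_2$. At each point $x$ of the chart we have $\chi(x)=\max_i\chi(x,\partial_i)$. So for some $i$ the set $\{x\in B,\ \chi(x,\partial_i)>b\}$ has positive area. By Fubini's theorem there is a coordinate segment $\sigma:[0,1]\to M$, affinely parametrized in the chart, such that
\[
A=\{t\in[0,1[,\ \sigma(t)\notin\cG\text{ and }\chi(\sigma(t),\sigma'(t))>b\}
\]
has positive measure. Passing to a small subsegment, we may assume by (\ref{scale}) that $\sigma\in\cC$. By Lemma \ref{lln} we can fix a density point $t\in A$ of $A$ which satisfies (\ref{equi}). The intervals $J_n(t)$ contain $t$ and shrink to it. As $\cG$ is invariant,
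\begin{equation}\label{empty}
\cH\big(\gamma_n^t([0,1])\cap\cG\big)\leq m\big((\gamma_n^t)^{-1}\cG\big)\leq\frac{m(J_n(t)\setminus A)}{m(J_n(t))}\xrightarrow[n\to\infty]{}0 ,
\end{equation}
where the first inequality holds because $\gamma_n^t$ is $1$-Lipschitz.

\smallskip
\emph{Contradiction.} Let $P$, $\zeta$ and $\nu$ be given for this $t$ by Propositions \ref{limit} and \ref{exist}. We have $\nu(\cG\cap\cR^*)=1$ and $0\neq\zeta\ll\nu$. So there is a compact set $K\subset\cG\cap\cR^*$, contained in a Pesin block, with $\zeta(K)>0$. Then $m_\gamma(K)>0$ for some $\gamma\in\supp P$. In other words
\[
S=\{s\in\,]0,1[,\ \gamma'(s)\neq0\text{ and }\gamma(s)\in K\}
\]
has positive measure. Let $s_0\in S$ be a density point of $S$, and let $U$ be a closed interval centered at $s_0$, so small that $\gamma|_U$ is an embedding. By (\ref{unst}), the arc $D=\gamma(U)$ is tangent to $E_u(x)$ at $x=\gamma(s_0)$. By Proposition \ref{limit}(3), a subsequence $(\gamma^t_{n_j})_j$ converges to $\gamma$ in $\cC$. For large $j$ the sets $D_j=\gamma_{n_j}^t(U)$ are embedded arcs, and by Lemma \ref{compo} they satisfy the hypothesis of Theorem \ref{ac}. The set $Z$ of that theorem has positive length, since $s_0$ is a density point of $S$ and $\gamma'(s_0)\neq0$. The stable manifolds of its points lie in $\cG$ by Lemma \ref{stable}. Therefore $\liminf_j\cH(D_j\cap\cG)>0$, which contradicts (\ref{empty}).
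\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $(\mu_i)_{i\in I}$ be the family of all ergodic SRB measures with $\chi(\mu_i)>R(f)/r$. It is at most countable by Theorem \ref{srb}, and $\{\chi\in\Lambda\}\subset\{\chi>R(f)/r\}$. By Proposition \ref{cover}, for Lebesgue almost every $x$ with $\chi(x)>R(f)/r$ there is an ergodic SRB measure $\mu$ with $x\in\mathcal B(\mu)$ and $\chi(\mu)=\chi(x)$. This measure is one of the $\mu_i$, and both items follow.
\end{proof}

\end{document}
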